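# Uniqueness in the Plateau problem for hypersurfaces of constant Gaussian curvature

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove that, in Euclidean and hyperbolic space of every dimension, the Plateau problem for locally strictly convex hypersurfaces of constant Gaussian curvature has exactly one solution beneath any barrier with generic boundary. We also determine all stable solutions with such a boundary. Uniqueness fails in Hadamard manifolds of variable curvature.

## 1 - Introduction.

This paper settles the question of uniqueness in the Plateau problem for constant Gaussian curvature. Throughout, $n\geqslant 2$. A **hypersurface** is an immersion $\Sigma=(x,S)$, up to reparametrisation, of a smooth, compact, connected $n$-manifold with non-empty boundary into an $(n+1)$-manifold $M$. It is **locally strictly convex** (LSC) when its shape operator $A$ is positive definite, and its Gaussian curvature is $K=\det A$. Its boundary is **generic** when branches through a common point have distinct tangent spaces. In particular, embedded boundaries are generic. A **barrier** for $k>0$ is an LSC hypersurface with $K>k$. Our starting point is the following existence theorem.

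**Theorem 1.1 (Smith [12]).** *Let $M$ be a Hadamard manifold and let $\hat\Sigma$ be a barrier for $k$ with generic boundary. There exists an LSC hypersurface of constant Gaussian curvature $k$ which has the same boundary as $\hat\Sigma$ and is bounded by $\hat\Sigma$.*

In $\mathbb R^{n+1}$, existence was conjectured by Spruck [13], following [2] and [4], and was proved by Guan and Spruck [5] and by Trudinger and Wang [14] using the Perron method. In [11], Smith replaced that method by a parametric continuity method. He deforms the barrier until the problem becomes rigid, controls the solutions by a compactness theorem at the boundary, and counts them modulo $2$.

Neither approach determines the number of solutions. In the introduction to [12], deciding whether they are unique is the last of three open problems. It is known that they are unique when $n=2$, $k<1$ and the sectional curvature of $M$ is at most $-1$ (Labourie [7]). The criterion of [12] gives nothing further for Gaussian curvature. Uniqueness for graphs over a fixed Euclidean hyperplane is classical. For related results on the asymptotic problem in hyperbolic space, see [6], [8] and [9]. To our knowledge, the question has remained open even for surfaces in $\mathbb R^3$.

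There are two difficulties. First, there is no comparison principle. The linearisation of $-\log K$ in a space of constant curvature $c$ is
$$L\varphi=\operatorname{Tr}(A^{-1}\nabla^2\varphi)+(H+c\operatorname{Tr}A^{-1})\varphi,\qquad H=\operatorname{Tr}A,$$
and its zeroth order term can have the wrong sign. Indeed, a round circle in $\mathbb R^3$ bounds both a small and a large spherical cap of the same curvature. Second, the competitors are merely immersed, and need not be graphs over any common hypersurface.

We deal with the second difficulty by assigning a **type** to each LSC hypersurface. The type does not change under LSC isotopies fixing the boundary, and hypersurfaces of one type have support functions defined on a common manifold. We say that $\Sigma$ lies **beneath** $\hat\Sigma$, and write $\Sigma\preceq\hat\Sigma$, when they have the same type and the support function of $\Sigma$ is the smaller. This holds whenever $\Sigma$ is bounded by $\hat\Sigma$ in the sense of [11] and [12] (Lemma 2.4).

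A hypersurface of constant Gaussian curvature is **stable**, **strictly stable** or **unstable** according as the first Dirichlet eigenvalue of $-L$ is non-negative, positive or negative. We prove:

**Theorem 1.2.** *Let $M$ be $\mathbb R^{n+1}$ or $\mathbb H^{n+1}$, and let $\hat\Sigma$ be a barrier for $k$ with generic boundary. Exactly one LSC hypersurface of constant Gaussian curvature $k$ lies beneath $\hat\Sigma$, and it is strictly stable. In particular, the solution given by Theorem 1.1 is unique.*

This solution depends on the barrier only through its type.

**Theorem 1.3.** *Let $M$ be $\mathbb R^{n+1}$ or $\mathbb H^{n+1}$, and let $\mathcal T$ be a type with generic boundary. Let $k^*\in\,]0,\infty]$ be the supremum of $\min K(\Sigma)$ over $\Sigma\in\mathcal T$.*

*(i) For each $k\in\,]0,k^*[$, $\mathcal T$ contains exactly one stable hypersurface $\Sigma_k$ of constant curvature $k$. It is strictly stable, and it lies beneath every element of $\mathcal T$ with $K\geqslant k$.*

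*(ii) $\Sigma_k$ depends smoothly on $k$, and its interior moves strictly outwards as $k$ increases.*

*(iii) At most one element of $\mathcal T$ has constant curvature $k^*$. If there is one, it is the limit of $\Sigma_k$, and $\mathcal T$ contains a second, unstable, solution for every $k<k^*$ close to $k^*$.*

The hypothesis on $M$ cannot be dropped.

**Theorem 1.4.** *For every $n\geqslant2$, there exist an $(n+1)$-dimensional Hadamard manifold and an embedded barrier for $k=1$ which bounds three distinct LSC hypersurfaces of constant Gaussian curvature $1$.*

Remarks:

(a) in the terminology of [11], Theorem 1.2 says that all of these problems are locally and globally rigid;

(b) in Theorem 1.2 there is no restriction on $k$, on the topology of $\hat\Sigma$, or on the size of its Gauss image; and

(c) we do not treat the other curvature functions considered in [12].

We follow Smith's scheme of deforming the data under the control of his compactness theorem. However, in place of the parity of the number of solutions, we keep track of the first eigenvalue of $-L$. This is possible because of the following inequality, which is the main new ingredient. Let $Q$ be the quadratic term in the expansion of $\log K$ over normal graphs.

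**Lemma 4.2.** *Let $\Sigma$ be an LSC hypersurface of constant Gaussian curvature in a space form. If $L\varphi=0$, then $nQ(\varphi)\leqslant L(H\varphi^2)$, with strict inequality wherever $\nabla\varphi\neq0$.*

It follows that a curve of solutions can lose stability only at a local maximum of $k$. This is the behaviour found by Crandall and Rabinowitz [3] for semilinear equations with convex nonlinearity, and we use their argument at the turning point. In our case no convexity is apparent, and the sign comes instead from an identity of Simons type [10]. Our comparison arguments are versions of the classical sweeping principle, and the barriers of Section 6 are obtained by replacement, as in the Perron method.

The sections are arranged as follows:

(i) in Section 2 we define types and support functions, and in Section 3 we prove compactness and comparison results;

(ii) in Section 4 we prove Lemma 4.2;

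(iii) in Section 5 we decrease the curvature, show that stable solutions are minimal, and prove Theorem 1.3;

(iv) in Section 6 we shrink the barrier, show that they are also maximal, and prove Theorem 1.2; and

(v) in Section 7 we prove Theorem 1.4.

## 2 - Gauss Manifolds.

Until Section 7, $M$ is $\mathbb R^{n+1}$ or $\mathbb H^{n+1}$, with curvature $c\in\{0,-1\}$. We use the Klein model of $\mathbb H^{n+1}$, so that geodesics and convexity have their Euclidean meaning. Let $\langle\cdot,\cdot\rangle$ be the Euclidean inner product, and let $\nu$ be the outward Euclidean unit normal of an LSC hypersurface $\Sigma=(x,S)$. The Gaussian curvature in $M$ is the Euclidean one multiplied by $f(x,\nu)$, for a fixed smooth positive function $f$ on $M\times\mathbb S^n$.

Let $\Gamma=\partial\Sigma$. For $p\in\partial S$, let $\mu$ be the outward Euclidean conormal, and set $\nu_\theta=\cos\theta\,\nu+\sin\theta\,\mu$. The second fundamental form of $\Gamma$ with respect to $\nu_\theta$ is positive definite for $\theta$ in a maximal interval $[0,\theta^+(p)[$, where $\theta^+(p)<\pi$. The field $\mathsf N^+=\nu_{\theta^+}$ corresponds to the convexity coorientation of [11]. When we say that two hypersurfaces have the same boundary, we include the equality of these fields.

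The **fan** of $\Sigma$ is
$$F=\{(p,\theta)\ :\ p\in\partial S,\ 0\leqslant\theta<\theta^+(p)\}.$$
It is a union of **arcs**, one for each $p$. The **Gauss manifold** $\mathbb G$ is obtained by gluing $F$ to $S$ along $\partial S$. We extend $x$ and $\nu$ to $F$ by $x(p,\theta)=x(p)$ and $\nu(p,\theta)=\nu_\theta$.

By the definition of $\theta^+$, the map $\nu$ immerses $F$, with the same orientation as it immerses $S$. It is therefore a local homeomorphism from $\mathbb G$ to $\mathbb S^n$, and we use it to give $\mathbb G$ its smooth structure and its metric. The arcs are then geodesics of length less than $\pi$.

For a locally $C^{1,1}$ function $u$ on $\mathbb G$, write
$$x_u=\nabla u+u\nu,\qquad W_u=\nabla^2u+u\operatorname{Id}.$$
The **support function** $h=\langle x,\nu\rangle$ is locally $C^{1,1}$, and $x_h=x$. On $S$, $W_h$ is the inverse of the Euclidean shape operator, so that
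$$K\det W_h=f(x,\nu).\tag{2.1}$$
On $F$, $W_h$ is non-negative, with kernel tangent to the arcs.

If $\Sigma$ and $\Sigma'$ have the same boundary, then their fans are naturally identified near $\mathsf N^+$. They have the same **type** when this identification extends to an isometry of their Gauss manifolds. This isometry is unique and commutes with $\nu$. We then regard $h$ and $h'$ as functions on one manifold $\mathbb G$, where they agree outside a compact set. We write $\Sigma\preceq\Sigma'$ when $h\leqslant h'$. A hypersurface of a given type is determined by its support function.

**Lemma 2.1.** *Let $(\Sigma_t)$ be a smooth family of LSC hypersurfaces with fixed boundary. Then all the $\Sigma_t$ have the same type, and $h_t$ is continuous in $t$ for the uniform norm. Moreover, $\partial_th_t$ is the Euclidean normal velocity on $S_t$, and it vanishes on $F_t$.*

**Proof:** Parametrise the Gauss manifolds by a fixed manifold, in such a way that $\nu_t$ is independent of $t$ outside a compact set. The map $(t,\omega)\mapsto(t,\nu_t(\omega))$ is a local homeomorphism, and is a product outside that set. The paths $t\mapsto(t,\nu_0(\omega))$ therefore lift for all $t$, and the lifts define the required isometries. Since $\langle dx_t,\nu_t\rangle=0$, the derivative of $h_t$ along a lift is $\langle\partial_tx_t,\nu_t\rangle$. $\square$

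Fix a type. We call $u$ **admissible** when it is locally $C^{1,1}$, satisfies $W_u\geqslant0$, and agrees with the support functions of this type outside a compact set.

**Lemma 2.2.** *If $u$ is admissible, then $h\leqslant u$ on the fan of $\Sigma$.*

**Proof:** Along an arc, $w=u-h$ satisfies $w''+w\geqslant0$ and vanishes near $\theta^+$. Since $\theta^+<\pi$,
$$w(\theta)=\int_\theta^{\theta^+}\sin(s-\theta)\,(w''+w)(s)\,ds\geqslant0.\qquad\square\tag{2.2}$$

**Corollary 2.3.** *Suppose that $\Sigma\preceq\hat\Sigma$. Then:*

*(i) each arc of $\hat F$ is a terminal part of the corresponding arc of $F$, and so $S\subseteq\hat S$;*

*(ii) $\Sigma$ lies in the convex hull of $\hat\Sigma$; and*

*(iii) if $\max K(\Sigma)<\min K(\hat\Sigma)$, then $h<\hat h$ in the interior of $\hat S$.*

**Proof:** By Lemma 2.2, $\hat h\leqslant h$ on $\hat F$, so equality holds there. Thus $W_h$ is singular in the interior of $\hat F$, which therefore does not meet $S$. This gives (i).

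A linear function $\langle\cdot,e\rangle$, with $|e|=1$, attains its maximum over $\Sigma$ either on $\Gamma$ or at a point where $\nu=e$. In the second case its value is $h\leqslant\hat h=\langle\hat x,e\rangle$. This gives (ii).

Finally, suppose that $h=\hat h$ at an interior point of $\hat S$. By (2.2), this point is not in $F$. Both functions are therefore smooth near it, and there $x=\hat x$ and $W_h\leqslant W_{\hat h}$. This contradicts (2.1). $\square$

We now turn to the relation of being bounded, defined in Section 3 of [11] and expressed in [12] by means of convex cobordisms. We only use the following consequence of the definition.

If $\Sigma$ is bounded by $\hat\Sigma$, with $K(\Sigma)<K(\hat\Sigma)$, then there is a compact manifold with corners $C$, together with a codimension zero immersion $I:C\to M$. Its boundary consists of $S$ and $\hat S$, which meet transversally along $\Gamma$. It lies on the outer side of $\Sigma$ and on the inner side of $\hat\Sigma$, and it is foliated by geodesic segments leaving $\Sigma$ along supporting normals.

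The distance to $S$ is then convex along geodesics of $C$. Since $\Sigma$ is LSC, it follows that
$$\text{no non-constant geodesic segment of }C\text{ has both endpoints in }S.\tag{2.3}$$

**Lemma 2.4.** *In this situation, $\Sigma\preceq\hat\Sigma$.*

**Proof:** Let $S^+$ be the union of $S$ with the parts of its arcs running from $\nu(p)$ to $\hat\nu(p)$. Let $\omega\in S^+$ lie over $p\in S$. Define $\ell=\langle I-x(p),\nu(\omega)\rangle$ on $C$, and let $D_\omega$ be the component of $\{\ell\geqslant0\}$ containing $p$.

This set is locally convex away from $S$. It is also locally convex at $p$. Indeed, near $p$ it is a half-space when $p\notin\partial S$, and it is the intersection of a half-space with the inner side of $\hat\Sigma$ when $p\in\partial S$.

Let $D'$ be the set of points joined to $p$ by a segment in $D_\omega$. It is closed, and by (2.3) it meets $S$ only at $p$. We use the theorem of Tietze and Nakajima, that closed, connected, locally convex sets are convex [15]. Applied in a thin convex tube about a segment, it shows that $D'$ is open in $D_\omega$. Hence $D'=D_\omega$, and $I$ maps $D_\omega$ homeomorphically onto a convex set.

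If $\omega\in\partial S^+$, then $D_\omega=\{p\}$, and we put $j(\omega)=p$. Otherwise $\ell$ has a positive maximum over $D_\omega$. It is attained in the interior of $\hat S$, at a point $j(\omega)$ which is unique by strict convexity. In both cases,
$$\hat\nu(j(\omega))=\nu(\omega),\qquad \hat h(j(\omega))\geqslant h(\omega).$$

A non-degenerate local maximum persists as $\omega$ varies, and a local maximum of $\ell$ over the convex set $D_\omega$ is global. Thus $j$ is continuous in the interior of $S^+$. It is also continuous at $\partial S^+$, near which the sets $D_\omega$ are small caps.

Consequently $j:S^+\to\hat S$ is a local isometry which preserves interiors and is the identity on the boundary. It is therefore a one-sheeted covering. Extending it by the identity over $\hat F$ completes the proof. $\square$

## 3 - Compactness and Comparison.

We use the following case of Lemma 10.1 of [11].

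**Theorem 3.1 (Smith).** *Let $(\Sigma_m)$ be LSC hypersurfaces in a Hadamard manifold, of constant Gaussian curvatures $k_m\to k_0>0$. Suppose that their boundaries, with their convexity orientations, converge smoothly to a generic, locally strictly convex submanifold $\Gamma_0$. Suppose that their diameters are bounded, and that the angles between their normals and $\mathsf N^+$ are bounded away from $0$ along their boundaries. Then a subsequence converges smoothly to an LSC hypersurface with boundary $\Gamma_0$ and curvature $k_0$.*

Let $\hat S'\subseteq\hat S$ be a smooth, compact, connected domain, and suppose that $\Sigma\preceq\hat\Sigma|_{\hat S'}$. We denote by $h^\sharp$ the function on the Gauss manifold of $\hat\Sigma$ which equals $h$ on $\hat S'$ and $\hat h$ elsewhere. By Corollary 2.3 (i), $h$ and $\hat h$ agree to first order along $\partial\hat S'$. Thus $h^\sharp$ is admissible.

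**Lemma 3.2.** *Let $\hat S_m\subseteq\hat S$ be such domains, converging smoothly to a domain $\hat S_0$ over which $\hat\Sigma$ has generic boundary. Let $\Sigma_m\preceq\hat\Sigma|_{\hat S_m}$ have constant curvatures $k_m\to k_0>0$. Then a subsequence converges smoothly to some $\Sigma_0\preceq\hat\Sigma|_{\hat S_0}$. Along this subsequence, $h_m^\sharp\to h_0^\sharp$ uniformly, and $W_{h_m^\sharp}$ is uniformly bounded near $\hat S$.*

**Proof:** Corollary 2.3 gives the bound on the angles. It also shows that all the $\Sigma_m$ lie in a fixed compact subset of $M$, say with $|x_m|\leqslant R$. It therefore suffices to bound their Euclidean intrinsic diameters.

In the Gauss manifold of $\Sigma_m$, we may cover $\hat S_m$ by a bounded number of balls $B_r$, each contained in a gnomonic chart $B_{4r}\subseteq\mathbb R^n$. Here $r\leqslant1/4$ is independent of $m$. In such a chart, $v(a)=\sqrt{1+|a|^2}\,h_m$ is convex, and
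$$x_m=(\nabla v,\ v-a\cdot\nabla v),\qquad |dx_m|\leqslant2|d\nabla v|.$$
The map $T(a)=a+(r/R)\nabla v(a)$ moves points by at most $r$, so that $T(B_r)\subseteq B_{2r}\subseteq T(B_{4r})$. By convexity,
$$|T(a)-T(b)|^2\geqslant|a-b|^2+(r/R)^2|\nabla v(a)-\nabla v(b)|^2.$$
Pulling back segments through $T$, we join any two points of $B_r$ by a path whose image in $\Sigma_m$ has length at most $8R$. The diameters are thus bounded, and Theorem 3.1 provides a limit $\Sigma_0$.

Define $S_m^+$ as in Lemma 2.4, and let $j_m:S_m^+\to\hat S_m$ be the given isometries. They satisfy $\hat\nu\circ j_m=\nu_m$, and so they subconverge to a local isometry $S_0^+\to\hat S_0$ which is the identity on the boundary. As before, this is an isometry. The convergence of $h_m^\sharp$ and the inequality $h_0\leqslant\hat h$ follow.

The bound on $W$ holds on $S_m$ by smooth convergence. It holds on $S_m^+\setminus S_m$ because the normals there remain in a compact set of normals for which the second fundamental form of the boundary is positive definite. Elsewhere $h_m^\sharp=\hat h$. $\square$

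An admissible function $u$ has **curvature at least** $k'$ when $x_u$ takes values in $M$ and $k'\det W_u\leqslant f(x_u,\nu)$ almost everywhere. This holds for the support function of any hypersurface with $K\geqslant k'$. It also holds for $h^\sharp$ when both $\Sigma$ and $\hat\Sigma$ have $K\geqslant k'$.

**Lemma 3.3.** *Let $\Sigma\preceq\hat\Sigma$ have constant curvature $k$. Let $u$ be admissible, of curvature at least $k'>k$, with $W_u\leqslant C_0\operatorname{Id}$ near $\hat S$. Put $m=\max(h-u)\geqslant0$.*

*(i) If $k$ is less than a positive constant depending only on $\hat\Sigma$ and $u$, then $m=0$.*

*(ii) $m\notin\,]0,m_0[$, where $m_0>0$ depends only on $\hat\Sigma$, $C_0$, $k'$ and a positive lower bound for $1/k-1/k'$.*

**Proof:** Suppose that $m>0$. By Lemma 2.2, the maximum is attained at an interior point $\omega$ of $S\subseteq\hat S$. At this point, $x=x_u+m\nu$.

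By Bony's maximum principle [1], there are points tending to $\omega$, in any given set of full measure, at which $W_h\leqslant W_u+(m+o(1))\operatorname{Id}$. Hence, by (2.1),
$$\frac{f(x,\nu)}{k}\leqslant\frac{f(x-m\nu,\nu)}{k'}+nm(C_0+m)^{n-1},\qquad \frac{f(x,\nu)}{k}\leqslant(C_0+m)^n.$$
The point $x$ lies in the convex hull of $\hat\Sigma$, and $m\leqslant\max(\hat h-u)$. The second inequality therefore gives (i), and the first gives (ii). $\square$

We use (ii) in the following way. Suppose that $h$ and $u$ vary continuously over an interval, with uniform constants. If $h\leqslant u$ at one parameter, then $h\leqslant u$ at all of them. We refer to this as **sweeping**.

## 4 - The Second Variation.

In this section, $M$ may be any space form of curvature $c$, and all geometric quantities refer to its metric. Let $\Sigma$ be LSC with constant Gaussian curvature $k$, and write $\tau=\operatorname{Tr}A^{-1}$. For $u\in C^\infty(S)$ small, let $K(u)$ be the Gaussian curvature of the outward normal graph of $u$.

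**Lemma 4.1.** *We have $\log K(u)=\log k-Lu+Q(u)+O(\|u\|_{C^2}^3)$, where*
$$Q(u)=-\tfrac12\operatorname{Tr}(E^2)+(|A|^2-cn)u^2-\tfrac{n-2}{2}|\nabla u|^2,\qquad E=A^{-1}\big(u(A^2-c)-\nabla^2u\big).$$

**Proof:** In Fermi coordinates, the metric is $dr^2+g_r$, where
$$g_r=g(P_r\cdot,P_r\cdot),\qquad P_r=\operatorname{Id}+rA-\tfrac c2r^2\operatorname{Id}+O(r^3).$$
The second fundamental form of the level set of $r$ is $A+r(A^2-c)-2cr^2A+O(r^3)$. By the Codazzi equation, the Hessian of $u$ with respect to $g_r$ is $\nabla^2u-r\nabla_{\nabla u}A+O(r^2|\nabla u|)$.

Put $w=(1+|du|_{g_u}^2)^{1/2}$. The metric of the graph has determinant $w^2(\det P_u)^2$. Its second fundamental form is $B/w$, where, up to third order terms,
$$B=A+u(A^2-c)-\nabla^2u-2cu^2A+u\nabla_{\nabla u}A+A\nabla u\otimes\nabla u+\nabla u\otimes A\nabla u.$$
Thus $\log K(u)=\log\det B-2\log\det P_u-(n+2)\log w$. Since $\operatorname{Tr}(A^{-1}\nabla A)=\nabla\log K=0$, we have, to second order,
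$$\log\det B=\log k+\operatorname{Tr}E-\tfrac12\operatorname{Tr}(E^2)-2cnu^2+2|\nabla u|^2,$$
$$-2\log\det P_u=-2Hu+(|A|^2+cn)u^2,\qquad \log w=\tfrac12|\nabla u|^2.$$
Since $\operatorname{Tr}E-2Hu=-Lu$, the result follows. $\square$

**Lemma 4.2.** *If $L\varphi=0$, then $nQ(\varphi)\leqslant L(H\varphi^2)$, with strict inequality wherever $\nabla\varphi\neq0$.*

**Proof:** Work at a point, in an orthonormal frame in which $A$ is diagonal with eigenvalues $\kappa_i$. Subscripts on functions denote covariant derivatives.

As $L\varphi=0$, we have $\operatorname{Tr}E=2H\varphi$. The endomorphism $E$ is self-adjoint for the second fundamental form, so $n\operatorname{Tr}(E^2)\geqslant4H^2\varphi^2$. Hence
$$nQ(\varphi)\leqslant\big(n|A|^2-2H^2-cn^2\big)\varphi^2-\tfrac{n(n-2)}2|\nabla\varphi|^2.\tag{4.1}$$

Differentiating $\log\det A=\log k$ once and twice gives
$$\sum_i\frac{A_{ii;l}}{\kappa_i}=0,\qquad\sum_{i,l}\frac{A_{ii;ll}}{\kappa_i}=\sum_{i,j,l}\frac{A_{ij;l}^2}{\kappa_i\kappa_j}=:Z.$$
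The Gauss and Codazzi equations give $A_{ll;ii}-A_{ii;ll}=(\kappa_l-\kappa_i)(c+\kappa_i\kappa_l)$. Consequently,
$$\operatorname{Tr}(A^{-1}\nabla^2H)=Z+n|A|^2-H^2+c(H\tau-n^2).$$
Moreover, $L(\varphi^2)=2\sum_l\varphi_l^2/\kappa_l-(H+c\tau)\varphi^2$. Therefore
$$L(H\varphi^2)=\big(Z+n|A|^2-2H^2-cn^2\big)\varphi^2+4\varphi\sum_l\frac{H_l\varphi_l}{\kappa_l}+2H\sum_l\frac{\varphi_l^2}{\kappa_l}.\tag{4.2}$$
The terms of (4.1) and (4.2) which contain no derivatives are identical, and so
$$L(H\varphi^2)-nQ(\varphi)\geqslant Z\varphi^2+\sum_l\left[\frac{4\varphi H_l\varphi_l}{\kappa_l}+\Big(\frac{2H}{\kappa_l}+\frac{n(n-2)}2\Big)\varphi_l^2\right].\tag{4.3}$$

Fix $l$, and write $b_i=A_{ii;l}/\kappa_i$ and $t_i=\kappa_i/\kappa_l$. Define
$$Z_l=b_l^2+\sum_{i\neq l}(1+2t_i)b_i^2.$$
By the Codazzi equation, $Z_l$ is the sum of the terms of $Z$ involving $A_{ii;l}$ for all $i$, and $A_{il;i}$ and $A_{li;i}$ for $i\neq l$. No term occurs for two values of $l$, so $\sum_lZ_l\leqslant Z$.

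Since $\sum_ib_i=0$ and $t_l=1$,
$$\frac{2H_l}{\kappa_l}=b_l+\sum_{i\neq l}(2t_i-1)b_i.$$
By the Cauchy-Schwarz inequality, $(2H_l/\kappa_l)^2\leqslant Z_lD_l$, where
$$D_l=1+\sum_{i\neq l}\frac{(2t_i-1)^2}{1+2t_i}<1+\sum_{i\neq l}(1+2t_i)=\frac{2H}{\kappa_l}+n-2.$$
Hence $|4\varphi H_l\varphi_l/\kappa_l|\leqslant Z_l\varphi^2+D_l\varphi_l^2$. Substituting into (4.3), we obtain
$$L(H\varphi^2)-nQ(\varphi)\geqslant\sum_l\left[\Big(\frac{2H}{\kappa_l}+n-2-D_l\Big)+\frac{(n-2)^2}{2}\right]\varphi_l^2.$$
Every coefficient on the right is positive, and the lemma follows. $\square$

**Corollary 4.3.** *If $L\varphi=0$, with $\varphi>0$ in the interior of $S$ and $\varphi=0$ on $\partial S$, then $\int_S\varphi\,Q(\varphi)<0$.*

**Proof:** By the Codazzi equation, the cofactor tensor $kA^{-1}$ is divergence free. Thus $L$ is self-adjoint on functions vanishing along $\partial S$, and $\int\varphi L(H\varphi^2)=\int H\varphi^2L\varphi=0$. As $\varphi$ is not constant, Lemma 4.2 gives the result. $\square$

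## 5 - Local Deformation.

In this section the boundary is fixed and generic, and a **solution** is an LSC hypersurface of constant Gaussian curvature. Hypersurfaces close to a given one, with the same boundary, are normal graphs over it. We apply the implicit function theorem in Hölder spaces. The resulting solutions are smooth by elliptic regularity.

Near a strictly stable solution, the solutions form a smooth curve parametrised by $k$. Its normal velocity $\psi$ satisfies $-L\psi=1/k$ and vanishes on the boundary. By strict stability, $\psi>0$ in the interior. By Lemma 2.1, the support function is therefore non-decreasing in $k$. The remaining stable solutions are described by the next lemma.

**Lemma 5.1.** *Let $\Sigma$ be a solution of curvature $k$ which is stable but not strictly stable. The solutions near $\Sigma$ form a smooth curve $(\Sigma^s)$ through $\Sigma^0=\Sigma$, whose curvatures satisfy*
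$$\log k(s)=\log k-\alpha s^2+O(s^3),\qquad\alpha>0.$$
*They are strictly stable for small $s<0$, and unstable for small $s>0$.*

**Proof:** The Dirichlet kernel of $L$ is spanned by a function $\varphi$ which is positive in the interior. By Hopf's lemma, its derivative does not vanish on the boundary.

Consider the map $(u,a)\mapsto\log K(u)-\log k-a$, where $u$ vanishes on $\partial S$ and $a\in\mathbb R$. Its derivative at the origin is $(v,b)\mapsto-Lv-b$. Since $\int\varphi\neq0$, this is surjective, with kernel spanned by $(\varphi,0)$. The zero set is thus a smooth curve $(u_s,a_s)$ with $u_s=s\varphi+O(s^2)$.

We pair the equation with $\varphi$ and use Lemma 4.1 to obtain
$$a_s\int\varphi=s^2\int\varphi\,Q(\varphi)+O(s^3).$$
Corollary 4.3 gives the first assertion.

The normal velocity $\psi_s$ of the curve is $C^1$-close to $\varphi$ and vanishes on the boundary. It is therefore positive in the interior. It satisfies $-L_s\psi_s=a_s'$, where $L_s$ is the operator of $\Sigma^s$. Pairing with the positive first eigenfunction of $-L_s$ shows that the first eigenvalue has the sign of $a_s'$. $\square$

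**Proposition 5.2.** *Let $\Sigma$ be a strictly stable solution of curvature $k$. It is the endpoint of a smooth family $(\Sigma_t)_{t\in]0,k]}$ of strictly stable solutions with $K(\Sigma_t)=t$. Moreover, $\Sigma\preceq\Sigma'$ for every $\Sigma'$ of the same type with $K(\Sigma')\geqslant k$.*

**Proof:** Let $]k_0,k]$ be the maximal interval on which such a family exists. By monotonicity, $\Sigma_t\preceq\Sigma$.

Suppose that $k_0>0$. By Lemma 3.2, there is a sequence $t_m\downarrow k_0$ along which $\Sigma_{t_m}$ converges to a stable solution of curvature $k_0$. If the limit is strictly stable, then the implicit function theorem extends the family, contradicting maximality. If it is not, then by Lemma 5.1 all nearby solutions have curvature at most $k_0$, contradicting $t_m>k_0$. Hence $k_0=0$.

Now apply Lemma 3.3 with $\hat\Sigma=\Sigma$, $u=h'$ and $k'=k$. By (i), $h_t\leqslant h'$ for small $t$. Sweeping over compact subintervals of $]0,k[$ gives the same inequality for all $t<k$, and we let $t$ tend to $k$. $\square$

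**Lemma 5.3.** *If $\Sigma$ is an unstable solution of curvature $k$, then there is a barrier $\Sigma'\preceq\Sigma$ for $k$.*

**Proof:** Let $\varphi$ be the positive first eigenfunction, so that $L\varphi>0$ in the interior and $L\varphi=0$ on the boundary. Let $\chi\geqslant0$ be smooth and equal to the square of the distance to $\partial S$ near $\partial S$. Then $L\chi>0$ along $\partial S$. For small $\delta>0$, the function $\psi=\varphi+\delta\chi$ thus satisfies $L\psi>0$ on all of $S$. By Lemmas 4.1 and 2.1, the graph of $-\epsilon\psi$ has the required properties for small $\epsilon>0$. $\square$

**Proposition 5.4.** *If a type contains a barrier for $k$, then it contains a strictly stable solution of curvature $k$.*

**Proof:** Let $\hat\Sigma$ be the barrier, and choose $k_1$ with $k<k_1<\min K(\hat\Sigma)$. Consider the set of solutions of curvature $k_1$ lying beneath $\hat\Sigma$. It is non-empty by Theorem 1.1 and Lemma 2.4, and it is compact by Lemma 3.2. Choose an element $\Sigma$ minimising $\int_{\hat S}h$.

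Suppose that $\Sigma$ is unstable. Applying Theorem 1.1 to the barrier given by Lemma 5.3, we obtain a solution of curvature $k_1$ beneath $\Sigma$. It is distinct from $\Sigma$ by Corollary 2.3 (iii). This contradicts minimality, so $\Sigma$ is stable.

By Lemma 5.1, the type therefore contains a strictly stable solution with curvature in $]k,k_1]$. Proposition 5.2 continues it to curvature $k$. $\square$

**Proof of Theorem 1.3:** Let $k<k^*$. Proposition 5.4 gives a strictly stable solution $\Sigma_k$. By Proposition 5.2, it lies beneath every element of $\mathcal T$ with $K\geqslant k$. In particular, it is the only strictly stable solution of curvature $k$ in $\mathcal T$. Assertion (ii) now follows from the implicit function theorem and the positivity of the normal velocity.

Let $\Sigma\in\mathcal T$ be a solution of curvature $k\leqslant k^*$ which is stable but not strictly stable. By Lemma 5.1, it is the limit of $\Sigma_t$ as $t\uparrow k$. If $k<k^*$, this limit is the strictly stable solution $\Sigma_k$, which is a contradiction. This completes the proof of (i).

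Finally, let $\Sigma\in\mathcal T$ have constant curvature $k^*$. It is not unstable, by Lemma 5.3. Nor is it strictly stable, since it could then be continued to larger curvature. By the preceding paragraph, it is the limit of $\Sigma_t$, and so it is unique. The branch $s>0$ of Lemma 5.1 provides the second solutions. $\square$

## 6 - Global Rigidity.

It remains to exclude unstable solutions beneath the barrier. We do so by joining the barrier to the stable solution through a continuous family of piecewise smooth barriers.

**Proof of Theorem 1.2:** Let $\mathcal T$ be the type of $\hat\Sigma$. By Theorem 1.3, $\Sigma_k$ is strictly stable and $\Sigma_k\preceq\hat\Sigma$. Let $\Sigma\preceq\hat\Sigma$ be any solution of curvature $k$. The same theorem gives $\Sigma_k\preceq\Sigma$.

Choose $k_1$ with $k<k_1<\min K(\hat\Sigma)$. We will show that $\Sigma\preceq\Sigma_{k_1}$. Letting $k_1$ tend to $k$ then gives $\Sigma=\Sigma_k$.

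*Step 1: shrinking the barrier.* As $\hat S$ is connected with non-empty boundary, it carries a Morse function which has $\partial\hat S$ as its top, regular, level set and which has no interior local maximum. For $t\geqslant0$, let $\hat S_t$ be the image of $\hat S$ under the downward gradient flow at time $t$.

These domains are nested, and they lie in the interior of $\hat S$ for $t>0$. Their intersection is a finite union of submanifolds of dimension less than $n$, and so it has empty interior. Consequently,
$$\epsilon(t):=\sup_{\omega\in\hat S_t}\operatorname{dist}(\omega,\hat S\setminus\hat S_t)\longrightarrow0\qquad\text{as }t\to\infty.$$

We may assume that $\hat\Sigma_t=\hat\Sigma|_{\hat S_t}$ has generic boundary for every $t$. For small $t$, this holds because genericity is an open condition. In general, a failure of genericity imposes $(n+1)+2(n-1)$ conditions on a pair of points of $\partial\hat S_t$ and on $t$, that is, on $2n-1$ parameters. By multijet transversality, it is removed by an arbitrarily small perturbation of $\hat\Sigma$ supported in its interior.

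Such a perturbation preserves the type and the inequality $K(\hat\Sigma)>k_1$. By sweeping, it also preserves the relation $\Sigma\preceq\hat\Sigma$.

*Step 2: a family of barriers.* By Theorem 1.3, the type of $\hat\Sigma_t$ contains a unique stable solution $\Sigma^t$ of curvature $k_1$, and $\Sigma^t\preceq\hat\Sigma_t$. Let $u_t$ be its support function on $\hat S_t$, extended by $\hat h$ to the Gauss manifold of $\hat\Sigma$. This function is admissible and has curvature at least $k_1$. Moreover, $u_0$ is the support function of $\Sigma_{k_1}$.

If $t_m\to t$, then Lemma 3.2 shows that every subsequence of $(\Sigma^{t_m})$ has a further subsequence converging to a solution beneath $\hat\Sigma_t$. The limit is stable, and is therefore $\Sigma^t$. It follows that $u_t$ is continuous in $t$ for the uniform norm. It also follows that $W_{u_t}$ is uniformly bounded near $\hat S$ when $t$ lies in a bounded interval.

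*Step 3: sweeping.* By Corollary 2.3 (iii), there exists $\delta>0$ such that $h\leqslant\hat h-\delta$ on $\hat S_1$. By Corollary 2.3 (ii), the functions $u_t$ and $\hat h$ are all $R$-Lipschitz, where $R=\max|\hat x|$. Since they agree outside $\hat S_t$,
$$u_t\geqslant\hat h-2R\epsilon(t).$$
Choose $T\geqslant1$ such that $2R\epsilon(T)<\delta$. Then $h\leqslant u_T$ on $\hat S_T$, whilst $h\leqslant\hat h=u_T$ elsewhere. Sweeping over $[0,T]$ gives $h\leqslant u_0$, that is, $\Sigma\preceq\Sigma_{k_1}$.

This proves uniqueness beneath $\hat\Sigma$. The final assertion of the theorem follows from Lemma 2.4. $\square$

## 7 - Variable Curvature.

**Proof of Theorem 1.4:** Give $\mathbb R^n\times\mathbb R$ the metric $dr^2+\sigma(r)^2d\theta^2+dz^2$, where $d\theta^2$ is the round metric of $\mathbb S^{n-1}$. We prescribe $g=\sigma/\sigma'$ to be a smooth positive function on $]0,\infty[$, equal to $r$ near $0$, with $g'\leqslant1$. We normalise $\sigma$ to equal $r$ near $0$. Then $\sigma''=\sigma(1-g')/g^2\geqslant0$, and we obtain a Hadamard manifold.

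The hypersurface $r=\rho(z)$ is LSC when $\rho''<0$. Its Gaussian curvature is
$$K=-\rho''\,g(\rho)^{1-n}\,(1+\rho'^2)^{-(n+2)/2}.$$
The even solution of $K=k$ with maximum $R$ therefore satisfies
$$(1+\rho'^2)^{-n/2}=1-nk\int_\rho^Rg^{n-1}.\tag{7.1}$$

Choose a smooth function $G:[1,5]\to\,]0,1]$ which equals $1/50$ on $[1,2]\cup[4,5]$ and equals $1$ on $[5/2,7/2]$. For small $\epsilon>0$, we may arrange that $g^{n-1}=\epsilon G$ on $[1,5]$.

Let $\ell(k,R)$ be the positive value of $z$ at which the above solution reaches $\rho=1$. This is continuous in $(k,R)$, and it tends to $0$ as $R\to1$. By (7.1), as $\epsilon\to0$,
$$\sqrt{k\epsilon}\;\ell(k,R)\longrightarrow\ell_0(R):=\int_1^R\Big(2\int_\rho^RG\Big)^{-1/2}d\rho,$$
locally uniformly in $k$. Direct estimates give
$$\ell_0(2)=10,\qquad\ell_0(3)\leqslant5/2,\qquad\ell_0(5)\geqslant10.$$

Fix $\epsilon$ small, and set $\ell^*=5/\sqrt\epsilon$. By the intermediate value theorem, the equation $\ell(1,R)=\ell^*$ has a root in each of $]1,2[$, $]2,3[$ and $]3,5[$. Likewise, $\ell(\hat k,5)=\ell^*$ for some $\hat k>1$.

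We obtain four embedded LSC hypersurfaces with the common boundary $\{r=1,\ z=\pm\ell^*\}$. Three of them have curvature $1$, and the fourth has curvature $\hat k$. By (7.1), the profile of the fourth is strictly steeper than each of the other three at every common value of $\rho$. It therefore lies above them, and it meets them transversally along the boundary.

The sets $\{|z|\leqslant\ell^*,\ r\leqslant\rho(z)\}$ are convex, because $r$ is convex, $z$ is affine and $\rho$ is concave. The fourth of these sets contains the other three. The fourth hypersurface is thus a barrier for $k=1$ which bounds all three solutions. $\square$

## A - Bibliography.

[1] Bony J.-M., Principe du maximum dans les espaces de Sobolev, *C. R. Acad. Sci. Paris Sér. A* **265** (1967), 333–336

[2] Caffarelli L., Nirenberg L., Spruck J., Nonlinear second-order elliptic equations. V. The Dirichlet problem for Weingarten hypersurfaces, *Comm. Pure Appl. Math.* **41** (1988), 47–70

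[3] Crandall M. G., Rabinowitz P. H., Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems, *Arch. Rational Mech. Anal.* **58** (1975), 207–218

[4] Guan B., Spruck J., Boundary value problems on $\mathbb S^n$ for surfaces of constant Gauss curvature, *Ann. of Math.* **138** (1993), 601–624

[5] Guan B., Spruck J., The existence of hypersurfaces of constant Gauss curvature with prescribed boundary, *J. Differential Geom.* **62** (2002), 259–287

[6] Guan B., Spruck J., Xiao L., Interior curvature estimates and the asymptotic Plateau problem in hyperbolic space, *J. Differential Geom.* **96** (2014), 201–222

[7] Labourie F., Un lemme de Morse pour les surfaces convexes, *Invent. Math.* **141** (2000), 239–297

[8] Rosenberg H., Spruck J., On the existence of convex hypersurfaces of constant Gauss curvature in hyperbolic space, *J. Differential Geom.* **40** (1994), 379–409

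[9] Shi S., Sui Z., The asymptotic Plateau problem for $p$-convex hypersurfaces in hyperbolic space, arXiv:2609.34751

[10] Simons J., Minimal varieties in Riemannian manifolds, *Ann. of Math.* **88** (1968), 62–105

[11] Smith G., Compactness for immersions of prescribed Gaussian curvature II - geometric aspects, arXiv:1002.2982

[12] Smith G., The Plateau problem for convex curvature functions, *Ann. Inst. Fourier* **70** (2020), 1–66, arXiv:1008.3545

[13] Spruck J., Fully nonlinear elliptic equations and applications to geometry, *Proceedings of the International Congress of Mathematicians* (Zürich, 1994), 1145–1152, Birkhäuser, Basel, 1995

[14] Trudinger N. S., Wang X.-J., On locally convex hypersurfaces with boundary, *J. Reine Angew. Math.* **551** (2002), 11–32

[15] Valentine F. A., *Convex Sets*, McGraw-Hill, New York, 1964
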